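\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Diffusion-orthogonal polynomials of maximal degree]{On the classification of the diffusion-orthogonal polynomials of maximal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the systems of diffusion-orthogonal polynomials with boundary of maximal degree, up to affine transformations and in every dimension. L.~Soukhanov showed that their metrics are direct sums of Einstein metrics. We work under the same algebraic hypotheses, over $\C$ and without any positivity, and give explicit formulas for all the summands. They form four classical series, one exceptional model, and a family indexed by trees of reflection groups, which has continuous moduli. We also determine which of them have a real form with a bounded domain.

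The proof uses the stability of the logarithmic tangent sheaf of a double covering, followed by a count of the growth rates of roots at infinity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bakry, Orevkov and Zani \cite{BOZ} study operators $\frac1\rho\partial_i g^{ij}\rho\,\partial_j$ on a bounded domain $\Omega\subset\R^d$ which are symmetric on polynomials and do not raise their degree. The $g^{ij}$ are then polynomials of degree at most $2$, and $\partial\Omega$ lies in the zero set of $D=\det(g^{ij})$. The boundary has \emph{maximal degree} if its Zariski closure has degree $2d$. In this case $g$ satisfies algebraic conditions which make sense over $\C$. We call their solutions \emph{models}.

Soukhanov \cite[Theorem 2.1]{S1} showed that every model is a direct sum of Einstein metrics. He asked whether the curvature of the summands is constant when $d\ge4$, and whether it is non-negative. In \cite{S2} he obtained local homogeneity in the elliptic case, also for weighted degrees. Dimension $2$ is classified in \cite{BOZ}, and for weighted degrees in \cite{O2}. In dimension $3$, Orevkov \cite{O3} classified the solutions whose boundary contains a piece of a tangent developable surface. He also constructed series of examples in all dimensions from finite and affine Coxeter groups. We give the full list of models.

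\begin{thm}
Every complex model is a direct sum of irreducible ones. An irreducible model has constant curvature, and it is the quotient of an algebraic torus, a complex sphere or a complex Euclidean space by a finite reflection group. Up to an affine change of coordinates and a constant factor, the irreducible models are exactly the following ones, written out in Section 2:
\begin{enumerate}
\item[(I)] the tori of types $A_d$ and $C_d$;
\item[(II)] the spheres of types $A_{d+1}$, $B_{d+1}$ and $D_4$;
\item[(III)] the tree models.
\end{enumerate}
A real model with a bounded domain becomes elliptic, with non-negative curvature, after a change of signs of its summands.
\end{thm}

Identifying the metric is only a part of the problem. Many reflection groups carry no model, while others carry families with arbitrarily many parameters. We claim no novelty for (I), (II) and the simplest trees as examples; see \cite{BOZ} and \cite[\S6]{O3}. We take from \cite{S1} the double covering, and the observation that a regular endomorphism of degree zero is constant. Lemma \ref{vanish} is a version, for the cone of isotropic vectors, of the principle that a pseudoeffective stable sheaf of degree zero tends to be flat. This principle is due to Nakayama, Druel \cite{Dr} and H\"oring--Peternell \cite{HP}.

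Section 2 contains the precise statement. In Section 3 we decompose a model and show that the summands have constant curvature. Section 4 presents them as quotients, and Section 5 finds their affine coordinates. Real forms and low dimensions are treated in Section 6. The case analysis of root systems is placed in the appendix.

\section{Reformulation of the statement}

\begin{definition}
A \emph{model} is a symmetric matrix $g=(g^{ij})$ of polynomials of degree $\le2$ on $\C^d$ such that $D=\det g$ is square-free of degree $2d$ and divides $g^{ij}\partial_jD$ for each $i$. Two models are \emph{equivalent} if they differ by an affine change of coordinates and a constant factor. A model is \emph{irreducible} if it is not equivalent to a direct sum of models.
\end{definition}

These are the hypotheses of \cite[Theorem 2.1]{S1}. We write $\Gamma(f,f')$ for the scalar product of $df$ and $df'$. Each model below is given by a variety $M$ with a holomorphic metric, a finite reflection group $W$ acting on it, and generators $x_1,\dots,x_d$ of $\C[M]^W$. Its matrix is $g^{ij}=\Gamma(x_i,x_j)$.

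The group $A_n$ acts on $\{z_1+\dots+z_{n+1}=0\}$, and $B_n$, $D_n$ act on $\C^n$. The quadratic form is $q=\sum z_i^2$. By $e_k(z)$, $e_k(z^2)$, $e_k(z-s)$ we denote the elementary symmetric functions of the $z_i$, the $z_i^2$, the $z_i-s$.

\smallskip\noindent\textbf{(I) Tori.} $M$ is a maximal torus of $SL_{d+1}$ ($d\ge1$) or $Sp_{2d}$ ($d\ge2$), $W$ is the Weyl group, and the $x_i$ are the orbit sums of the fundamental weights.

\smallskip\noindent\textbf{(II) Spheres.} $M=\{q=1\}$ and $d\ge2$. The coordinates are $e_3(z),\dots,e_{d+2}(z)$ for $W=A_{d+1}$; $e_2(z^2),\dots,e_{d+1}(z^2)$ for $W=B_{d+1}$; and $e_2(z^2),e_3(z^2),z_1z_2z_3z_4$ for $W=D_4$.

\smallskip\noindent\textbf{(III) Trees.} A \emph{block} is a reflection group with two subspaces $U^1$, $U^{1/2}$ of its reflection representation, taken from the following table. The last column is explained below.

\begin{center}\small
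\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l|l}
block & group & $U^1$ & $U^{1/2}$ & coordinates\\ \hline
$\mathsf A_n$, $n\ge1$ & $A_n$ & $0$ & $\C(1,-1,0,\dots,0)$ & $e_k(z)$, $3\le k\le n+1$\\
$\mathsf B_n$, $n\ge2$ & $B_n$ & $0$ & $\C(1,0,\dots,0)$ & $e_k(z^2)$, $2\le k\le n$\\
$\mathsf D$ & $D_3$ & $0$ & $\C(1,0,0)$ & $z_1z_2z_3$, \ $e_2(z^2)$\\
$\mathsf L$ & $B_2$ & $0$ & $\C^2$ & $e_2(z^2)-Y_1Y_2$\\
$\mathsf L'$ & $D_3$ & $0$ & $\{z_3=0\}$ & $z_1z_2z_3$, \ $e_2(z^2)-Y_1Y_2$\\
$\mathsf L''$ & $D_3$ & $0$ & $\{z_3=0\}$ & $z_1z_2z_3$, \ $e_2(z^2)-\frac14(Y_1-Y_2)^2$\\
$\mathsf P_n$, $n\ge1$ & $A_n$ & $\{(s,\dots,s,-ns)\}$ & $0$ & $e_k(z-s)$, $3\le k\le n+1$\\
$\mathsf T$ & $A_2$ & the whole plane & $0$ & $e_3(z)-e_3(u)-\frac12\sum u_kY_k$\\
$\mathsf X$ & $A_2$ & $\{(s,s,-2s)\}$ & $\C(1,-1,0)$ & $e_3(z-s)+\frac32sY$
\end{tabular}
\end{center}

A non-zero $U^\lambda$ is called a \emph{piece} of weight $\lambda$. It carries linear forms called \emph{ports}. A line has one port, its unit linear form. The ports of $\mathsf L$ and $\mathsf L'$ are $z_1,z_2$. Those of $\mathsf L''$ are $(z_1\pm z_2)/\sqrt2$. Those of $\mathsf T$ are $z_2-z_3$, $z_3-z_1$, $z_1-z_2$, in this order.

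Take blocks $(W_a,V_a)$, $1\le a\le m$, and put $W=\prod W_a$, $V=\bigoplus V_a$. Choose disjoint sets of ports, called \emph{joints}, each consisting of at least two ports of the same weight. We require that:
\begin{itemize}
\item every port of weight $1/2$ lies in a joint with exactly two elements;
\item the graph whose vertices are the blocks and the joints, and whose edges are the ports lying in joints, is a tree.
\end{itemize}
At a joint $\{p,p'\}$ of weight $1/2$ impose the equation $p'=\pm ip$; the sign does not affect the equivalence class. At a joint $\{p_1,\dots,p_k\}$ of weight $1$ impose $c_1p_1=\dots=c_kp_k$, where the $c_j\in\C^*$ are parameters. These equations define subspaces
\[E\subset\bigoplus U_a^1,\qquad F\subset\bigoplus U_a^{1/2}.\]
The only condition on the parameters is that the radical of $q|_E$ has dimension at most $1$. If it is zero, put $\tilde E=E$. Otherwise let $\tilde E$ be the translate of $E$ by a vector of $\bigoplus U^1_a$ which is not orthogonal to the radical. Put
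\begin{equation}\label{M}
M=\{(u,z)\in\tilde E\times V:\ q(z)=q(u)+1\},\qquad\text{with the metric } q(dz)-q(du).
\end{equation}
This is a sphere in the first case and a Euclidean space in the second. The group $W$ acts on $z$. We assume that $d=\dim E+\dim V-1\ge2$.

Let $y_a=q(z_a)-q(u_a)$, where $z_a,u_a$ are the components in $V_a$. For a port $p$ of the block $a$, let $Y_p$ be the sum of the $y_b$ over the blocks reached from $a$ through $p$. Thus $Y_p=0$ if $p$ lies in no joint. The coordinates of the model are affine coordinates on $\tilde E$, the functions $y_1,\dots,y_{m-1}$, and the functions from the last column for each block. In that column $z$ and $u$ mean $z_a$ and $u_a$, the number $s$ is the first coordinate of $u_a$, and $Y_k$ belongs to the $k$-th port. For $\mathsf X$, the function $Y$ belongs to the port of weight $1/2$.

\begin{theorem}\label{main}
Every model is, in a unique way, a direct sum of irreducible models. Up to equivalence, the irreducible models are exactly \textup{(I), (II), (III)}. Two trees give equivalent models if and only if their triples $(W,E,F)$ are identified by an isometry of the spaces $V$. There are no other equivalences in the list.
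\end{theorem}

\section{Decomposition into irreducibles}

The quadratic part $g^\infty$ of $g$ is non-degenerate, since $\deg D=2d$. For an algebraic function or tensor $f$, fix a branch near a generic ray, and write its pull-back under $x\mapsto Tx$ as
\[T^{\deg f}(\bar f+o(1)),\qquad T\to+\infty,\quad \bar f\ne0 .\]
This defines the \emph{degree} and the \emph{leading form} $\bar f$. The pull-backs of $g$ converge to $g^\infty$. Hence covariant differentiation does not raise the degree, the Hodge star preserves it, and the curvature has degree $\le0$. A non-zero polynomial $k$-form has degree at least $k$, with equality only if its coefficients are constant.

Near a smooth point of $D=0$, take $D$ as the first coordinate. The first row of $g$ is then divisible by $D$. The determinant vanishes to the first order, so
\begin{equation}\label{DD}
\Gamma(D,D)=aD,\qquad a\ne0\text{ at this point},
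\end{equation}
and the complementary minor is non-zero. So $g$ lifts to a non-degenerate holomorphic metric on the smooth part of the double covering $y^2=D$, and the covering involution $\tau$ is a reflection at its fixed points \cite[Lemma 3.1]{S1}.

Let $\mathcal C\subset(\C^d)^*$ be the set of conormals of $D=0$ at its smooth points.

\begin{lemma}\label{split}
If $(\C^d)^*=A\oplus B$ and $\mathcal C\subset A\cup B$, then $g$ is the direct sum of a model in the variables $x_A$ and a model in the variables $x_B$.
\end{lemma}

\begin{proof}
The determinant of $d$ vector fields tangent to $D=0$ is divisible by $D$. By Cramer's rule, every polynomial tangent field is therefore a polynomial combination of the columns of $g$; this is Saito's criterion \cite{Sa}. As $g^\infty$ is non-degenerate, a tangent field with coefficients of degree $\le1$ is zero.

Each irreducible factor of $D$ depends only on $x_A$ or only on $x_B$. So the $A$-component of a tangent field is tangent, and so are its derivatives with respect to $x_B$. It follows that the $A$-components of the columns of $g$ do not depend on $x_B$. The same holds with $A$ and $B$ exchanged. The off-diagonal block of $g$ is thus constant. Its columns are tangent fields, so it vanishes.
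\end{proof}

Conversely, a direct sum gives such a splitting. Call a minimal linearly dependent subset of $\mathcal C$ a \emph{circuit}. By elementary matroid theory, being equal or lying in a common circuit is an equivalence relation, and the spans of its classes give the unique finest splitting. This proves the first assertion of Theorem \ref{main}. For an irreducible model, $\mathcal C$ spans $(\C^d)^*$ and any two conormals lie in a circuit.

\begin{lemma}\label{scalar}
Let $g$ be irreducible and $k\in\{1,2\}$. Let $A$ be a rational endomorphism of $\Lambda^kT^*\C^d$ of degree $<1$ which is holomorphic on the smooth part of the double covering. Then $A$ is a constant scalar.
\end{lemma}

\begin{proof}
A $\tau$-invariant holomorphic form is the pull-back of a holomorphic form. So the entries of $A$ are regular outside codimension $2$. They are polynomials of degree $<1$, hence constants. The pull-back of a $k$-form $\beta$ vanishes over a point $p$ with conormal $\xi$ exactly when $\beta(p)\in\xi\wedge\Lambda^{k-1}$. Hence $A$ preserves this subspace. If $k=1$, all conormals are eigenvectors, and each circuit lies in one eigenspace, so $A$ is scalar.

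Let $k=2$. Then $A$ induces an endomorphism $A_\xi$ of $(\C^d)^*/\xi$, and the non-zero images of conormals are its eigenvectors. Let $S$ be the span of a circuit. If $\xi\notin S$, or if $\xi$ belongs to the circuit, the elements other than $\xi$ form a circuit modulo $\xi$. So $A$ is scalar on $\xi\wedge S$. The second case shows that $A$ is scalar on $\Lambda^2S$, and hence on $\xi\wedge S$ for all $\xi\in S$ as well. Thus every $A_\xi$ is scalar. These scalars coincide, because the spaces $\xi\wedge\Lambda^1$ meet pairwise.
\end{proof}

Applying the lemma to the curvature operator, we get the following.

\begin{corollary}\label{const}
An irreducible model has constant sectional curvature.
\end{corollary}

\section{Uniformisation of irreducible models}

For $d=1$ a model is a quadratic polynomial with distinct roots, which is of type (I). From now on $g$ is irreducible and $d\ge2$. We scale $g$ so that its curvature $K$ is $0$ or $1$.

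\begin{theorem}\label{unif}
The model is the quotient of a variety $M$ by a finite reflection group $W$, that is, $\C[x]=\C[M]^W$ compatibly with the metrics, where either
\begin{enumerate}
\item[(a)] $M$ is a maximal torus of a simply connected simple group and $W$ is its Weyl group, or
\item[(b)] $M$ is a complex sphere or a complex Euclidean space.
\end{enumerate}
\end{theorem}

Let $\bar X$ be the double covering of $\mathbb P^d$ branched along the closure of $D=0$. It is normal. Let $H$ be the preimage of the hyperplane at infinity. Remove from $\bar X$ the singular points and the ramification points lying on $H$, and call the result $X$. The removed set has codimension at least $2$. The metric is a non-degenerate form on the bundle $\cE=\Omega^1_X(\log H)$, which we identify with its dual. The volume form $dx/y$ trivialises $\det\cE$, and the Levi-Civita connection $\nabla$ maps $\cE$ to $\cE\otimes\cE$. Degrees of sheaves are taken with respect to $H$.

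\begin{lemma}
The sheaf $\cE$ is stable if $d\ge3$. If $d=2$, it is the sum of two isotropic line bundles of degree $0$.
\end{lemma}

\begin{proof}
We first show that a non-zero saturated $\tau$-invariant isotropic subsheaf $\cF$ has negative degree. It is defined by a decomposable polynomial form $\omega$ on $\C^d$ with coprime coefficients. Suppose that the pull-back of $\omega$ vanishes on a component of the ramification divisor. Then $\cF$ contains locally a form $\beta=dD+D\gamma$ with $\gamma$ holomorphic. By \eqref{DD} its square is $aD+O(D^2)\ne0$, a contradiction. So $\omega$ is a section of $\det\cF$ with no divisorial zeros and with a pole along $H$, and the claim follows.

If the maximal destabilising subsheaf $\cF$ had positive slope, the map $\cF\to\cF^*$ would vanish, and $\cF$ would be isotropic and invariant. Hence $\cE$ is semistable. This settles the case $d=2$.

Let $\cF$ be saturated and invariant, of degree $0$. The kernel of $\cF\to\cF^*$ has degree $0$ and is isotropic, so it vanishes. The map is then an isomorphism in codimension $1$. Lemma \ref{scalar}, applied to the orthogonal projection, gives $\cF=0$ or $\cF=\cE$. Consequently a proper stable subsheaf $\cF$ of degree $0$ satisfies $\cE=\cF\oplus\tau\cF$. The reflection $\tau$ then has trace zero, so $d=2$.
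\end{proof}

We use two known results. By Narasimhan and Seshadri \cite{NS}, a stable bundle of degree $0$ on a curve has a flat Hermitian metric. It is unique up to a factor and depends smoothly on parameters, and holomorphic tensors are parallel for it. Balaji and Koll\'ar \cite[Theorem 20]{BK} attach to a stable reflexive sheaf of degree $0$ on a normal projective variety, and to a smooth point $p$ where it is locally free, a canonical reductive group $G$ acting on the fibre at $p$. It has the following properties.
\begin{itemize}
\item On a very general complete intersection curve through $p$ of large multidegree, the sheaf is stable and its unitary monodromy is Zariski dense in $G$.
\item The $G$-invariant subspaces of the tensor spaces correspond bijectively to the direct summands of the reflexive tensor powers of the sheaf and its dual.
\item The structure group reduces to $G$ wherever the variety is smooth and the sheaf is locally free.
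\end{itemize}

Take $p$ fixed by $\tau$. If $d\ge3$, apply this to $\cE$. The group $G\subset SO(d,\C)$ is normalised by $\tau$. Its Lie algebra and the orthogonal complement give a $\tau$-invariant splitting of $\Lambda^2\cE$. By Lemma \ref{scalar}, \emph{either $G$ is finite or $G=SO(d,\C)$}. If $d=2$, we apply the theorem to an isotropic line bundle and get the same alternative.

\begin{lemma}
If $G$ is finite, we are in case \textup{(a)}.
\end{lemma}

\begin{proof}
The bundle $\cE$ is trivial on a connected finite \'etale covering of $X$. We may assume that it is Galois over $\mathbb P^d$, with group $G'$. Let $Z$ be the normalisation of $\C^d$ in it. The logarithmic vector fields form a Lie algebra $\mathfrak a$ of dimension $d$, on which the metric is constant. By Lemma \ref{scalar}, $\mathfrak a$ and $\Lambda^2\mathfrak a$ are irreducible representations of $G'$. They are not isomorphic: their dimensions differ unless $d=3$, and then a reflection has traces $1$ and $-1$ on them. So the bracket is zero.

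The algebra $\mathfrak a$ consists of the derivations of $\C[Z]$ which preserve the filtration by pole order at infinity. This filtration has finite-dimensional terms, so $\mathfrak a$ is the Lie algebra of a connected commutative linear algebraic group acting faithfully on $Z$. This group has a free open orbit with complement of codimension $\ge2$. The orbit is affine, so it equals $Z$. By irreducibility the group is a torus or a vector group. On a vector group the linear coordinates would have logarithmic differentials. They would then have no poles at infinity and be constant. So $Z$ is a torus.

The lifts of $G'$ to the universal covering of $Z$ form a group of affine isometries. It is generated by reflections, because the quotient $\C^d$ is simply connected. Modulo the real span of its translation lattice it acts through a finite group, so it preserves a real affine subspace parallel to this span. There it is a discrete cocompact irreducible reflection group, that is, an affine Weyl group \cite{Bo}.
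\end{proof}

\begin{lemma}\label{vanish}
Let $G=SO(d,\C)$, and let $f$ be one of the coordinates $x_i$. Then, for some $k$, we have $\nabla^kf(\xi,\dots,\xi)=0$ for all isotropic vectors $\xi$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal N\subset\cE$ be the bundle of non-zero isotropic vectors. It is connected if $d\ge3$. If $d=2$, it has two components, exchanged by $\tau$.

\emph{Step 1: a plurisubharmonic function.} The functions $s_k=\nabla^kf(\xi,\dots,\xi)$ on $\mathcal N$ are non-zero, $\tau$-invariant and homogeneous of degree $k$. They have at most a simple pole over $H$. The components of $\nabla^kf$ have denominator $D^k$ and numerators of degree $O(k)$. So on a smooth compactification of $\mathcal N/\C^*$ the $s_k$ define sections of the $k$-th powers of one ample line bundle. By compactness of normalised quasi-plurisubharmonic functions, there are constants $c_k$ such that a subsequence of $\frac1k\log|s_k|-c_k$ converges in $L^1_{loc}(\mathcal N)$. The limit $\varphi$ is plurisubharmonic, also over $H$, since the order $1/k$ of the pole tends to zero. It is $\tau$-invariant, and $\varphi(c\xi)=\varphi(\xi)+\log|c|$.

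\emph{Step 2: a flat Hermitian metric.} Take a complete intersection curve $C\subset X$ of large multidegree, transversal to the ramification divisor, whose unitary monodromy is dense in the compact group $SO(d)$. Let $C_b$ run through all nearby complete intersections. They cover a neighbourhood $\mathcal U$ of $C$. The monodromy is dense for almost all $b$, since this means that countably many associated bundles have no sections. Let $h_b$ be the flat metric on $\cE|_{C_b}$ for which the volume form has length $1$. If $d=2$, we also require the isotropic lines to be orthogonal, and $h_b$ to be $\tau$-invariant at a marked ramification point of $C_b$.

Let the monodromy on $C_b$ be dense. On each component of the unit bundle of $\mathcal N|_{C_b}$, the function $\varphi$ attains its maximum. It is subharmonic along the horizontal leaves, so it is constant on the leaf through a maximum point. This leaf is dense in the component, and $\varphi$ is upper semicontinuous. So $\varphi$ is constant on the component. For $d=2$ the two constants agree, by $\tau$-invariance. Thus, for almost all $b$, the function $e^{\varphi}$ is a positive constant multiple of the $h_b$-norm on $\mathcal N|_{C_b}$.

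A Hermitian form normalised as above is determined by its restriction to the isotropic cone, known up to a factor. By continuity, the value of $h_b$ at a point does not depend on the curve $C_b$ through it. We obtain a smooth metric $h$ on $\cE|_{\mathcal U}$, which is $\tau$-invariant on $\mathcal U\cap\tau\mathcal U$. Its curvature vanishes on an open set of complex tangent lines at each point, so $h$ is flat.

\emph{Step 3: it is parallel.} The Chern connection of $h$ is holomorphic, and it differs from $\nabla$ by a section of $\cE^{\otimes3}$. On almost every $C_b$ this section is parallel and $SO(d)$-invariant. At a ramification point it is also invariant under a reflection, hence under $-1$. So it vanishes. Therefore $\nabla$ is flat and has no residue along $H$. By the Lefschetz theorem for quasi-projective varieties \cite{GM}, the map $\pi_1(C_b)\to\pi_1(X)$ is surjective for general $b$. So $h$ extends to a $\tau$-invariant parallel metric on $X$.

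\emph{Step 4: a contradiction.} The function $\psi_k=\log|\nabla^kf|_h$ descends to a plurisubharmonic function on $\C^d$ minus a set of codimension $2$. Its homogenisation $\psi_k(x/x_0)+\log|x_0|$ is plurisubharmonic outside codimension $2$ in $\C^{d+1}$, hence everywhere. Thus $\psi_k\le\log^+|x|+O(1)$. By convexity in $\log r$, we get $\max_{B_{2r}}\psi_k\le\max_{B_r}\psi_k+\log2$ for concentric balls. For a small ball away from $D=0$, Cauchy's inequality now gives
\[\max_{B_r}|\nabla^{k+1}f|_h\le c\max_{B_{2r}}|\nabla^kf|_h\le2c\max_{B_r}|\nabla^kf|_h,\]
with $c$ independent of $k$. This applies to all the $x_i$, so they are entire functions of the flat coordinates.

The resulting entire map is invariant under the affine monodromy group, and it is locally injective somewhere. So this group is a discrete group of Euclidean motions of $\R^{2d}$, with linear parts dense in $SO(d)$. For $d\ge3$ this contradicts Bieberbach's theorem that such a discrete group is virtually abelian. For $d=2$ the group contains a rotation of infinite order with a fixed point, so it is not discrete.
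\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
It remains to treat $G=SO(d,\C)$. By Corollary \ref{const}, the $x_i$ are germs of functions on a Euclidean space or a sphere $M$. By Lemma \ref{vanish} they are polynomials of degree $\le k$ on the isotropic lines of $M$, for some $k$. A Euclidean space has a basis of isotropic vectors, so in this case the $x_i$ are polynomials. On a sphere take stereographic coordinates $v$. They send isotropic lines to isotropic lines, and the same argument applies to $(1+q(v))^kx_i$. Varying the centre of projection, we see that $x_i$ is regular on $M$.

The monodromy group $W$ of the developing map preserves the dominant morphism $x\colon M\to\C^d$, so it is finite. It is generated by loops around $D=0$, which act as reflections. An element of $\C[M]^W$ gives a single-valued algebraic function on $\C^d$ which is holomorphic outside codimension $2$. So it is a polynomial.
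\end{proof}

\section{Proof for irreducible models}

Let $\Pi$ be the product of the positive roots of $W$, or the Weyl denominator if $M$ is a torus. For any generators $x_1,\dots,x_d$ of $\C[M]^W$, we have $dx_1\wedge\dots\wedge dx_d=c\,\Pi\,\vol$. Moreover, $D=c'\Pi^2$ is the reduced equation of the discriminant, and the gradients of invariants are tangent to it \cite{Bo}. In a model, therefore, $\deg\Pi=d$. The converse is our test for existence.

\begin{lemma}\label{test}
Let a one-parameter group $T^\Lambda$ of isometries of $M$ define a $\mathbb Q$-grading of $\C[M]$, and let $\deg f$ denote the top weight of $f$. Suppose that $\deg\Pi=d$, and that $\C[M]^W$ has generators $x_1,\dots,x_d$ of degree $\le1$. Then $\Gamma(x_i,x_j)$ is a model, and $\deg$ extends the usual degree in $x$.
\end{lemma}

\begin{proof}
The volume form has weight $0$, so the weight $1$ components of the $x_i$ have non-zero Jacobian. Hence $\deg$ is the usual degree on $\C[x]$. As $\Gamma$ has weight $0$, we get $\deg\Gamma(x_i,x_j)\le2$.
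\end{proof}

\subsection*{Tori}
In case (a), $\deg e^\mu=\langle\mu,\lambda\rangle$ for some $\lambda$. Choose the positive roots so that $\lambda$ is dominant. We have $\deg(e^\alpha-1)\ge0$ when $\langle\alpha,\lambda\rangle=0$, because $d\alpha$ is not isotropic. Let $m_i$ be the orbit sum of the fundamental weight $\varpi_i$. It is a non-constant polynomial in $x$, so
\[d=\deg\Pi=\tfrac12\sum_{\alpha>0}\langle\alpha,\lambda\rangle=\sum_i\langle\varpi_i,\lambda\rangle\ge\sum_i\deg m_i\ge d.\]
Thus the $m_i$ are affine coordinates and $\lambda=\sum\alpha_i^\vee$. This vector is dominant exactly when $\sum_{i\ne j}|\langle\alpha_j,\alpha_i^\vee\rangle|\le2$ for all $j$, that is, for $A_d$ and $C_d$. Conversely, these two types give models by Lemma \ref{test}. They are irreducible because $W$ is. This is (I).

\subsection*{The degree on a quadric}
In case (b), let $V=\bigoplus_{a=1}^mV_a$ be the span of the roots, split into irreducible parts. Put $n_a=\dim V_a$ and $q_a=q(z_a)$. Write
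\[M=\{(u,z)\in\C^t\times V:\ q(z)=h(u)\},\qquad d+1=t+\sum n_a.\]
Here $h=1-\sum u_i^2$ for a sphere, and $h=u_t-\sum_{i<t}u_i^2$ for a Euclidean space.

Let $\cS$ be the space of affine functions of $(u,z)$. These are exactly the local functions on $M$ whose Hessian is proportional to the metric. The expression
\[\langle f,f'\rangle=\Gamma(f,f')-\tfrac1d(f\Delta f'+f'\Delta f)-Kff'\]
is a constant non-degenerate form on $\cS$. The dual form on $\hat V=\cS^*$ is the homogenisation of $q(z)-h(u)$. Thus $M$ is the set of isotropic vectors of $\hat V$ on which the function $1\in\cS$ takes the value $1$.

\begin{lemma}\label{grading}
There is a semisimple $\Lambda\in\mathfrak{so}(\hat V)$ with rational eigenvalues, annihilating $1\in\cS$, such that $w=e^{2\pi i\Lambda}$ lies in $W$ and the degree of every $f\in\C[M]$ is its top weight under $T^\Lambda$.
\end{lemma}

\begin{proof}
Choose a basis $f_j$ of $\cS$ with linearly independent leading forms, and put $\lambda_j=\deg f_j$. The $\bar f_j$ form a basis of the analogous space for $g^\infty$, which has the same constant curvature. So $T^{-\lambda_i-\lambda_j}\langle f_i,f_j\rangle$ tends to a non-degenerate matrix. This means that the filtration by degree is self-dual: $(\cS_{\le\lambda})^\perp=\cS_{<-\lambda}$.

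The monodromy $w\in W$ around infinity acts by $e^{2\pi i\lambda}$ on the quotient of degree $\lambda$. Split the filtration by $w$-stable subspaces $\cS_\lambda$ such that $1\in\cS_0$ and $\cS_\lambda\perp\cS_\mu$ for $\lambda+\mu\ne0$. This defines $\Lambda$. For a basis taken from these subspaces, the $\bar f_j$ have the same Gram matrix as the $f_j$. So they define a local isometry from $g^\infty$ to $M$. If a non-zero $P(f_j)\in\C[M]$ has pure weight $\lambda$, then $T^{-\lambda}P(f_j(Tx))\to P(\bar f_j)\ne0$.
\end{proof}

We identify $\bar f$ with the top weight component of $f$. The weight spaces of $\hat V$ are denoted by $\hat V_\lambda$. Invariants of $W$ have only integral weights. Elements of $\cS$ of negative degree are isotropic.

\begin{lemma}\label{top}
All weights on $\hat V$ are at most $1$, and $\bar u_1,\dots,\bar u_t$ form a basis of $\cS_1$.

If $M$ is a sphere, let $k_1,\dots,k_d$ be the degrees of the basic invariants of $W$ on $\C^{d+1}$, with one $2$ removed, and let $k=\min k_i$. Then the top weight is $1/k$, and its multiplicity is the number of $k_i$ equal to $k$.
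\end{lemma}

\begin{proof}
Let $M$ be a sphere. The derivation $\Gamma(\log D,\cdot)$ preserves the affine functions of $x$, by the definition of a model. It sends a homogeneous invariant $f$ of degree $j$ on $\C^{d+1}$ to
\[-2Njf+2\sum_{\alpha>0}\partial_\alpha f/\alpha,\]
where $N$ is the number of positive roots. The sum is homogeneous of degree $j-2$. So the derivation is diagonalisable, and its eigenspaces split the filtration of $\C[M]^W$ by the degree on $\C^{d+1}$. Choose the affine coordinates $x_i$ to be eigenfunctions. They are then restrictions of homogeneous invariants which, together with the quadratic form, are basic invariants. Their degrees on $\C^{d+1}$ are the $k_i$.

Let $\lambda>0$ be the top weight. The space $\hat V_\lambda\subset\C^{d+1}$ is isotropic. We have $1=\deg x_i\le k_i\lambda$, with equality exactly when $x_i$ does not vanish on $\hat V_\lambda$. In that case $\bar x_i$ is the restriction of $x_i$. Basic invariants have no common zero except the origin, and the $\bar x_i$ are algebraically independent. This gives $\lambda=1/k$ and the multiplicity. The first assertion follows, since $k=1$ exactly when $t>0$.

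Now let $M$ be Euclidean, and place the origin at a fixed point of $T^\Lambda$. All monomials of $x_i$ have weight $\le1$, so $x$ is constant on the subspace of weights $>1$. The map $x$ is finite, so this subspace is zero. Let $\fn$ be the subspace of weight $1$, and $S$ the subspace of weights $\ge0$. For $p\in S$ the map $x$ is affine on $p+\fn$, hence injective there. An element of $W$ which preserves the degree preserves the affine subspace $S$ and the direction $\fn$. It has a fixed point in $S$, so it acts trivially on $\fn$.

Let $\ell\in\cS_1$, which is a linear function on $M$. The valuation $-\deg$ gives a Galois extension of residue fields for $\C(M)/\C(x)$, whose group is a quotient of the stabiliser of the valuation in $W$. By the previous paragraph, $\bar\ell$ is therefore a rational function of $x$. It is integral over $\C[x]$, since all $W$-conjugates of $\ell$ have degree $\le1$. So there is a linear form $f$ in $x$ with $\deg(f-\ell)<1$. The Hessian of $f$ equals that of $f-\ell$, so it is scalar by Lemma \ref{scalar}. Thus $f$ lies in $\cS^W$, which is spanned by $1,u_1,\dots,u_t$. Finally, the $\bar u_i$ are independent, because a non-constant polynomial has degree at least $1$.
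\end{proof}

Suppose that $t=0$ and $m=1$. Then $M$ is a sphere and $k\ge3$. The weights lie in $[-\frac13,\frac13]$, so $\Lambda$ is determined by $w$. By Lemma \ref{appirr}, $w$ is a $3$-cycle in $A_{d+1}$, or a rotation by $\pi/2$ in one coordinate plane in $B_{d+1}$, or such a rotation in two complementary coordinate planes in $D_4$. In each case $\deg\Pi=d$, and the invariants listed in (II) have degree less than $2$, hence at most $1$. So these cases give exactly the models (II), which exist by Lemma \ref{test}. From now on $t+m\ge2$.

\subsection*{Trees are models}
Call a \emph{configuration} a collection of blocks with subspaces $E\subset\bigoplus U_a^1$ and $F\subset\bigoplus U_a^{1/2}$ which project onto every piece, such that $F$ is its own orthogonal complement in $\bigoplus U_a^{1/2}$ and $q|_E$ has radical of dimension $\le1$. A tree gives a configuration.

For a configuration define $M$ by \eqref{M}. Let $w\in W$ act by $-1$ on each $U_a^{1/2}$ and trivially on its complement in $V_a$, except that in a block $\mathsf D$ it rotates the complement by $\pi/2$. Define the spaces of positive weight by
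\begin{equation}\label{flag}
\hat V_1=\{(v,v):v\in E\},\qquad \hat V_{1/2}=F,\qquad \hat V_{1/4}=\ker(w-i).
\end{equation}
The vector dual to $1\in\cS$ is orthogonal to them and does not lie in $\hat V_1$. So we can complete them to a grading as in Lemma \ref{grading}. The filtration of $\cS$, and the degree on $\C[M]$ generated by it, depend only on \eqref{flag}. Different choices of $\tilde E$ are related by a translation of $u$ and a homothety, and these preserve \eqref{flag}.

Let $\zeta\in E$ be the weight $1$ component of $u$. The vector $z-u$ has no component of weight $1$. Let $\nu\in F$ and $\eta\in V^w$ be its components of weights $1/2$ and $0$. Then $\deg y_a\le1$, and the weight $1$ component of $y_a$ is
\begin{equation}\label{ybar}
\bar y_a=2\langle\zeta_a,\eta_a\rangle+q(\nu_a).
\end{equation}
Since $\sum y_a=1$, we have $\eta\perp E$. The triple $(\zeta,\nu,\eta)$ ranges over a dense subset of $E\times F\times(E^\perp\cap V^w)$. Indeed, the quadratic equation of $M$ can be solved for a variable of negative weight, and $\eta$ is an injective affine function of the component in $\hat V_0$, which ranges over an affine space of dimension $\dim V^w-\dim E$.

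Put $\sigma_a=\dim U_a^1+\frac12\dim U_a^{1/2}$. From the table, the product of the positive roots of $W_a$ has degree $\sigma_a+n_a-1$. In a tree, $m-1$ is the sum of the numbers $|J|-1$ over the joints $J$. The joints of weight $1$ contribute $\sum\dim U^1_a-\dim E$, and the others contribute $\frac12\sum\dim U_a^{1/2}$. So $\sum\sigma_a=\dim E+m-1$ and $\deg\Pi=d$.

The listed coordinates generate $\C[M]^W$. Those of the blocks $\mathsf A_n,\mathsf B_n,\mathsf D,\mathsf P_n$, and the products $z_1z_2z_3$, visibly have degree less than $2$. The remaining ones have degree $\le2$, and we check that their weight $2$ components vanish. The sum of the $\langle\zeta_b,\eta_b\rangle$ over a set of pieces closed under joints is zero, and so is the analogous sum of the $q(\nu_b)$. Hence $\bar Y_p=-p(\nu)^2$ for a port of weight $1/2$. The weight $2$ components of $e_2(z^2)$ and $e_3(z-s)$ are $\nu_{a,1}^2\nu_{a,2}^2$ and $\frac32\bar s\,q(\nu_a)$. This settles $\mathsf L,\mathsf L',\mathsf L''$ and $\mathsf X$.

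For $\mathsf T$, the weight $2$ component of $e_3(z)-e_3(u)$ is $\langle\theta,\eta_a\rangle$, where $\theta=\nabla e_3(\zeta_a)$. The $k$-th port satisfies $p_k(\theta)=-\zeta_{a,k}\,p_k(\zeta_a)$. So $\theta$, extended by $-\zeta_{a,k}\zeta_b$ to the blocks $b$ behind the $k$-th port, lies in $E$. It is orthogonal to $\eta$, which gives $\langle\theta,\eta_a\rangle=\frac12\sum\zeta_{a,k}\bar Y_k$. By Lemma \ref{test}, every tree is a model.

A model of non-zero constant curvature is irreducible. Suppose that a Euclidean tree model has a proper irreducible summand. This summand is flat with finite monodromy. By Lemma \ref{top}, its invariant squared distance function has degree $1$, and the leading form is linear on $M$. Since the $\bar u_i$ span $\cS_1$ by \eqref{flag}, this function is an affine function of $u$. But its Hessian on $M$ is not scalar. So all tree models are irreducible.

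\subsection*{Finding the blocks}
We return to an arbitrary irreducible model with $t+m\ge2$. Choose a basis $z_{a,i}$ of $V_a^*$ consisting of eigenvectors of $w$ with independent leading forms. Put $\sigma_a=\sum_i\deg z_{a,i}$. Let $\Pi_a$ be the product of the positive roots of $W_a$, and $\delta_a=\deg\Pi_a$. Consider the forms
\[\omega=du_1\wedge\dots\wedge du_t\wedge dq_1\wedge\dots\wedge dq_{m-1},\qquad
\iota_a=\sum_i(-1)^iz_{a,i}\bigwedge_{j\ne i}dz_{a,j}.\]
The form $\iota_a$ is a product of covectors orthogonal to all $du_i$ and $dq_b$. Up to constant factors, its square is $q_a$, and $\omega\wedge\bigwedge\iota_a=\prod q_a\cdot\vol$. Hence $*\omega=c\bigwedge\iota_a$. Since $\omega$ is a polynomial form,
\begin{equation}\label{count}
t+m-1\le\deg\omega\le\sum\sigma_a.
\end{equation}
On the other hand, $\sum\delta_a=d$ gives $\sum(\delta_a-n_a+1)=t+m-1$. Lemma \ref{appblock} states that $\sigma_a\le\delta_a-n_a+1$. So equality holds for every $a$, and also in \eqref{count}. By the same lemma, each $V_a$ is a block, with the degrees and the element $w$ described above, or else has the following type $\mathsf Z$: the group is $A_2$, and the $z_{a,i}$ have degrees $2/3$ and $1/3$. We do not yet distinguish $\mathsf L'$ from $\mathsf L''$.

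By Lemma \ref{top}, $\hat V_1$ is the graph of a linear map $\phi\colon\C^t\to V$. This map is injective, since a non-zero $W$-fixed vector of $\hat V_1$ would be dual to a polynomial of degree $-1$. Put $E=\phi(\C^t)$ and $F=\hat V_{1/2}$. As $\hat V_1$ is isotropic, $h(u)-q(\phi u)$ is affine. So we may identify $\C^t$ with a suitable $\tilde E$ in such a way that $M$ takes the form \eqref{M}. The functions $u_i,y_1,\dots,y_{m-1}$ have degree less than $2$. They are therefore part of an affine coordinate system of the model.

\begin{lemma}\label{lead}
Let $V_a$ be of type $\mathsf T,\mathsf X,\mathsf Z,\mathsf L,\mathsf L'$ or $\mathsf L''$. Let $R=\C[u,y]$, with $z_1z_2z_3$ adjoined in the last two cases. Let $f$ have degree $\le2$ and differ from the highest basic invariant of $W_a$ by an element of $R$. Then the weight $2$ component of $f$ is a quadratic form in the leading forms of the generators of $R$.
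\end{lemma}

\begin{proof}
The generators of $R$ are affine coordinates. The product of their differentials and $df$ is a polynomial form of rank $t+m+n_a-2$. Its Hodge dual is $c\,\Pi_a\bigwedge_{b\ne a}\iota_b$, of degree at most $\delta_a+\sum_{b\ne a}\sigma_b=t+m+n_a-2$. So the form has constant coefficients. Hence $f$ is the sum of an element of $R$ and an affine function of $x$.
\end{proof}

This excludes the type $\mathsf Z$. Indeed, consider the isometries acting by $c^{\pm1}$ on the $e^{\pm2\pi i/3}$-eigenspaces of $w$ and trivially on the other eigenspaces. They commute with $\Lambda$ and fix $u$ and all $y_b$. They do not fix the leading form of the cubic invariant, which is the cube of a form of weight $2/3$.

The $(-1)$-eigenspace of $w$ is $\bigoplus U_a^{1/2}=\hat V_{1/2}\oplus\hat V_{-1/2}$. So we have a configuration, and the degree is given by \eqref{flag}. It remains to prove that the configuration is a tree.

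\subsection*{Finding the tree}
The substitution $(\zeta,\nu,\eta)\mapsto(\zeta,c\nu,c^2\eta)$ multiplies all $\bar y_b$ by $c^2$. Using this for $\mathsf T$ and $\mathsf X$, and putting $\zeta=\eta=0$ for the types $\mathsf L$, we obtain from Lemma \ref{lead} the identities
\begin{align}
\langle\nabla e_3(\zeta_a),\eta_a\rangle&=\textstyle\sum_b\ell_b(\zeta)\,\bar y_b&&\text{for }\mathsf T,\label{rT}\\
s_a\,q(\nu_a)&=\textstyle\sum_b\ell_b(\zeta)\,\bar y_b&&\text{for }\mathsf X,\label{rX}\\
\nu_{a,1}^2\nu_{a,2}^2&=\Phi(q(\nu_1),\dots,q(\nu_m))&&\text{for }\mathsf L,\mathsf L',\mathsf L''.\label{rL}
\end{align}
Here the linear forms $\ell_b$ and the polynomial $\Phi$ depend on $a$, and $s_a$ is the first coordinate of $\zeta_a$.

Take the finest partition of the pieces of weight $1$ along which $E$ splits as a direct sum. Do the same for the weight $1/2$ and $F$. Call the parts \emph{clusters}. For a cluster $C$, let $E_C$ be the corresponding summand of $E$ or $F$, and let $p_C$ be the number of planes in $C$.

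\begin{lemma}\label{clusters}
The graph whose vertices are the clusters and whose edges are the blocks $\mathsf X$ is a tree. Moreover, $\sum_C\dim E_C=\sum_C(p_C+1)$.
\end{lemma}

\begin{proof}
A relation $\sum c_b\langle\zeta_b,\eta_b\rangle=0$ with constant coefficients says that the operator $\bigoplus c_b$ preserves $E$. This means that $c_b$ is constant on clusters. The same holds for $\sum c_bq(\nu_b)=0$ and $F$.

Let $a$ be of type $\mathsf X$, and let $C$ be its cluster of weight $1/2$. By \eqref{rX},
\[\textstyle\sum_b\ell_b(\zeta)\zeta_b\in E,\qquad \ell_a-\ell_b=s_a\quad\text{for } b\in C,\ b\ne a.\]
If such a $b$ is of type $\mathsf X$, then $s_b$ is not proportional to $s_a$ on $E$. Otherwise the first condition would give $\ell_a=\ell_b$.

Now $q(\nu_a)=-\sum_{b\in C,\,b\ne a}q(\nu_b)$. View both sides as fractions over the polynomial ring $\C[\zeta,\bar y]$. The left side has denominator $s_a$. On the right, each term equals $\bar y_b$ or has denominator $s_b$, which is coprime to $s_a$. So $q(\nu_a)$ lies in this ring. By homogeneity it is a linear combination of the $\bar y_b$.

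Let $r$ be the number of blocks $\mathsf X$. We have shown that the $m+r$ terms in \eqref{ybar}, one for each piece, span a space of dimension $m-1$. So there are $r+1$ clusters. Each connected component of the graph gives a relation among the $\bar y_b$, and there is only one such relation. So the graph is connected, and it is a tree. Finally, equality in \eqref{count} gives
\[\dim E+\dim F=\textstyle\sum_a(\dim U_a^1+\dim U_a^{1/2})-m+1=r+1+\sum_Cp_C.\qedhere\]
\end{proof}

Call \emph{special} the following linear forms: the port of a line, the three ports of $\mathsf T$, and the four forms $z_1,z_2,z_1\pm z_2$ on a plane of weight $1/2$.

\begin{lemma}
Group the special forms of a cluster $C$ into classes of forms proportional on $E_C$. The incidence graph of pieces and classes is a tree, and $E_C$ is defined by these proportionalities.
\end{lemma}

\begin{proof}
On a plane $a$ let $\theta_a$ be the gradient of $e_3$ or of $z_1^2z_2^2$. It is tangent to the zero lines of the special forms. Let $\kappa_a$ be the contraction of the area form with the Euler field, pulled back to $E_C$. Then $\pi_a=\kappa_a(\theta_a)$ is, up to a constant, the product of the special forms of this plane.

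There is a polynomial vector field on $E_C$ of the form
\[\xi_a(v)=\theta_a(v_a)+\textstyle\sum_bc_b(v)\,v_b .\]
For the weight $1$ this is \eqref{rT} with $\nu=0$. For the weight $1/2$ it follows by differentiating \eqref{rL} along $F=F^\perp$. Let $\xi_0$ be the Euler field of $E_C$. Then $\kappa_a(\xi_a)=\pi_a$, and $\kappa_a$ kills $\xi_0$ and the other $\xi_b$. So these $p_C+1$ fields are generically independent. By Lemma \ref{clusters}, $\dim E_C=p_C+1$ for every cluster. Write $p=p_C$. If $p=0$, we are done.

Let $p\ge1$. The form $\bigwedge\kappa_a$ is the contraction of $J\,\vol$ with $\xi_0$, where $J$ is a polynomial of degree $p-1$. Evaluating it on the $\xi_a$, we get
\[J\cdot\det(\xi_0,\xi_1,\dots,\xi_p)=\textstyle\prod\pi_a .\]
All the fields are tangent to the zero set of every special form, so each special form divides the determinant. Let $m_\alpha$ be the number of planes which meet the class $\alpha$. We see that $m_\alpha\ge1$, and that $J$ divides $\prod\alpha^{m_\alpha-1}$. Conversely, $m_\alpha$ of the $\kappa_a$ have the form $\alpha\,d\beta-\beta\,d\alpha$, so $\alpha^{m_\alpha-1}$ divides $J$. Hence $\sum(m_\alpha-1)=p-1$. The graph thus has one edge fewer than vertices.

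It has no cycle. Indeed, the linear forms on the $j$ planes of a cycle would span a space of dimension at most $j$ in $E_C^*$. Their forms $\kappa_a$ kill the Euler field, so they would be dependent. Thus the graph is a tree. Its proportionalities define a space of dimension $p+1$, which must be $E_C$.
\end{proof}

Take as joints the classes with at least two elements. Clusters of weight $1$ now have the required form. Let $C$ be a cluster of weight $1/2$ with $l$ lines. Since $F=F^\perp$, we have $p_C+1=p_C+l/2$, so $l=2$. Every plane meets at least two joints. Otherwise $E_C$ would contain the zero line of a special form, which is not isotropic. So the tree of pieces and joints has exactly two ends, and it is a path.

Let $\alpha,\beta$ be the two forms by which a plane is attached to this path. There is a vector of $E_C$ which is supported on this plane and the pieces behind $\alpha$, and whose component in the plane spans $\ker\beta$. There is a similar vector with $\alpha,\beta$ exchanged. These vectors are orthogonal, so $\alpha\perp\beta$. The pair is therefore $z_1,z_2$ or $z_1\pm z_2$. For $B_2$ the two pairs are exchanged by a symmetry of the mirrors, and for $D_3$ they give $\mathsf L'$ and $\mathsf L''$. Isotropy gives $p'=\pm ip$ at each joint.

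By Lemma \ref{clusters} the whole configuration is a tree. The coordinates (III) have degree $\le1$ for it, so they are affine coordinates of our model.

It remains to compare the models of the list. An equivalence lifts to a similarity of the varieties $M$ which conjugates the groups $W$. This separates (I), (II) and (III), and the members of (I) and (II). All extensions of the degree from $\C(x)$ to $\C(M)$ are $W$-conjugate, so we may assume that the similarity preserves the degree. For trees it then matches $w$, $\hat V_1$ and $\hat V_{1/2}$, hence $E$ and $F$. Conversely, $(W,E,F)$ determines $M$ and \eqref{flag} up to the directions of rotation in the blocks $\mathsf D$. These are reversed by the transposition of $z_2$ and $z_3$, which lies in $W$. Theorem \ref{main} is proved. \qed

\section{Consequences and questions}

Corollary \ref{const} answers Question 5.9 of \cite{S1} in the negative. The next theorem answers Question 5.7 on the sign of the curvature. For the maximal degree it also explains the observation of \cite{BOZ} that ellipticity comes out of the classification without being assumed.

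\begin{theorem}
Let $g$ be a model with real coefficients, and let $\Omega$ be a bounded component of $\R^d\setminus\{D=0\}$. Then the irreducible summands of $g$ are real. Up to sign, each of them is the metric of a Euclidean alcove or of a chamber in a round sphere, and $\Omega$ is the product of these domains.

An irreducible model is equivalent to such a real model if and only if it is of type \textup{(I)} or \textup{(II)}, or is a tree with the following property. For some set $I$ of blocks $\mathsf P_1$, the space $E$ is the complexification of a negative definite subspace of
\[\bigoplus_{a\notin I}U_a^1(\R)\ \oplus\ \bigoplus_{a\in I}i\,U_a^1(\R).\]
In particular, this holds for all trees with $E=0$.
\end{theorem}

\begin{proof}
Conjugation permutes the summands. A pair of exchanged summands would give $\Omega$ a factor which is the complement of a hypersurface in a complex vector space, and this is unbounded. So we may assume that $g$ is irreducible.

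Lift the conjugation to an antiholomorphic isometry $c$ of $M$ which fixes a point over $\Omega$. Let $M_\R$ be the component of its fixed set through this point. The component of the complement of the mirrors in $M_\R$ containing this point covers $\Omega$. It is relatively compact, because $M\to\C^d$ is finite. If a mirror meets $M_\R$ in a hypersurface, its reflection commutes with $c$. So finitely many $W$-translates of the closure of this component cover $M_\R$, and $M_\R$ is compact.

In the case of a torus, $M_\R$ is the only $c$-stable coset of the compact subtorus. It is therefore the only $W$-stable coset, and $\Omega$ is an alcove. Otherwise $M_\R$ is a round sphere. The real span of the unit roots is $c$-stable and positive definite. It is fixed by $c$, since $cv=-v$ would make $iv$ a real vector of negative square. So $\Omega$ is a chamber.

For (I) and (II) the span of the coordinates is stable under the standard conjugation, so the real form exists. For a tree, $c$ induces an affine map of $\C^d$ exactly when $\gamma c$ preserves the degree for some $\gamma\in W$. In that case $\gamma c$ preserves $\hat V_1$. So its action on $V$ restricts to a real structure on $E$ for which $-q$ is positive definite.

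The element $\gamma_a$ acts as an involution on $U_a^1$. It acts trivially for $\mathsf X$ and for $\mathsf P_n$ with $n\ge2$. In a block $\mathsf T$ it preserves up to sign each port lying in a joint. If it were a reflection, its root would be the only possible such port, and its mirror would give a positive real line in $E$. So $\gamma$ acts non-trivially on $U^1_a$ only for a set $I$ of blocks $\mathsf P_1$.

Conversely, given $I$, choose $\gamma\in W$ acting by $-1$ on these blocks and trivially on the other pieces of weight $1$. By inspection of the table, we can arrange that it changes the sign of exactly one port in each joint of weight $1/2$, and reverses the rotation in each block $\mathsf D$. Let $c$ be the standard conjugation on $z$, and let it act on $u\in E$ by the given real structure. Then $\gamma c$ preserves \eqref{flag}.
\end{proof}

\begin{note}
For $d=2$ there are four models of types (I) and (II), and the trees $\mathsf A_2\mathsf A_1$, $\mathsf B_2\mathsf A_1$, $\mathsf P_1\mathsf P_1$, $\mathsf P_2$. All these types except $\mathsf P_2$ have bounded real forms. Together with the square, they give the eight types of domains with quartic boundary in \cite{BOZ}. The family $\mathsf P_1\mathsf P_1$ contains the coaxial parabolas.

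For $d=3$ there are five models of types (I) and (II), and twelve trees:
\[\mathsf A_3\mathsf A_1,\ \ \mathsf B_3\mathsf A_1,\ \ \mathsf D\mathsf A_1,\ \ \mathsf A_2\mathsf A_2,\ \ \mathsf A_2\mathsf B_2,\ \ \mathsf B_2\mathsf B_2,\ \ \mathsf A_1\mathsf L\mathsf A_1,\ \ \mathsf P_2\mathsf P_1,\ \ \mathsf P_1\mathsf P_1\mathsf P_1,\ \ \mathsf P_3,\ \ \mathsf X\mathsf A_1,\ \ \mathsf T.\]
Only the last three types have no bounded real form. For example, $\mathsf A_1\mathsf L\mathsf A_1$ has the boundary
\[yy'(x+yy')\bigl((1-y-y')^2-4x-4yy'\bigr)=0.\]
In general a tree has exactly $\sum(|J|-1)$ moduli, where $J$ runs over the joints of weight $1$. Indeed, the normaliser of $W$ in $O(V)$ is finite.
\end{note}

We have not treated boundaries of smaller degree, or weighted degrees. With weights, the endomorphisms in Lemma \ref{scalar} need not have constant entries a priori.

\begin{question}
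Does Theorem \ref{unif} hold for complex models of maximal weighted degree, and what replaces the trees?
\end{question}

\section{Appendix: counting roots}

Let $W$ be an irreducible reflection group of rank $n\ge2$. For a subspace $U$, let $N(U)$ be the number of positive roots which do not vanish on $U$, and put $\chi(U)=N(U)-\dim U$. A \emph{stratum} is an intersection of mirrors; the whole space is included. Let $\tilde U$ be the least stratum containing $U$. Then $\chi(U)=\chi(\tilde U)+\dim\tilde U-\dim U$, and $\chi$ is non-decreasing on strata. The lists of parabolic subgroups \cite{Bo} give two facts, up to symmetries of the set of mirrors.
\begin{enumerate}
\item[(S1)] The one-dimensional strata with $N\le2n-1$ are the following. In $A_n$ they are given by the partitions $(1,n)$, with $N=n$; $(2,n-1)$, with $N=2n-2$; and $(3,3)$, with $N=9$. In $B_n$ and $D_n$ they are the coordinate axes, with $N=2n-1$ and $N=2n-2$ respectively.
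\item[(S2)] The two-dimensional strata with $N\le2n$ are $(1,1,n-1)$ in $A_n$, with $N=2n-1$, and the strata $(1,2,2)$ in $A_4$ and the plane of $B_2$, with $N=2n$.
\end{enumerate}

We use the degree and the element $w$ of Lemma \ref{grading}. Non-zero real linear forms are not isotropic, so their degree is non-negative. Also, \emph{$w$ fixes every root of degree $0$}, since $\alpha\circ w-\alpha$ is then real and of negative degree.

\begin{lemma}\label{appD}
Let $l\ge3$. Let $z_1,\dots,z_l$ be orthonormal real forms, permuted by $w$ up to sign, of degrees $\mu_i<1/2$, with $\sum\mu_i\ge1/2$. Then $\sum_{i<j}\deg(z_i^2-z_j^2)>1/2$.
\end{lemma}

\begin{proof}
We have $\deg(z_i^2-z_j^2)\ge\max(\mu_i,\mu_j)$, so the sum is at least $\frac{l-1}2\sum\mu_i\ge\frac12$. Take $\mu_i>0$ and write $z_i\circ w=\pm z_j$. Then $\bar z_j=\pm e^{2\pi i\mu_i}\bar z_i\ne\pm\bar z_i$. This pair contributes $2\mu_i$, so the inequality is strict.
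\end{proof}

\begin{lemma}\label{appirr}
If $t=0$ and $m=1$, then $w$ is a $3$-cycle in $W=A_n$, or a rotation by $\pi/2$ in a coordinate plane in $W=B_n$, or such a rotation in two complementary coordinate planes in $W=D_4$.
\end{lemma}

\begin{proof}
Here $n=d+1\ge3$. Let $U$ be the space of top weight $1/k$ from Lemma \ref{top}. Let $\delta'\ge0$ be the sum of the degrees of the positive roots vanishing on $U$. Then
\[N(U)+k\delta'=k(n-1).\]
As $U$ is isotropic, $\dim\tilde U\ge2$. For $H_3,H_4,F_4,E_7,E_8$ this gives $N\ge14,55,20,43,84$, while $k(n-1)=12,36,18,36,56$. For $E_6$ we have $k=5$. The space $\tilde U$ is rational, and $w$ has a primitive fifth root of unity as an eigenvalue on it. So $\dim\tilde U\ge4$ and $N\ge33>25$.

For $A_n$ we have $k=3$. A generic $v\in U$ has $3j$ non-zero coordinates, and $N\ge3j^2+3j(n+1-3j)$. Thus $N-3(n-1)\ge3(j-1)(n-2j-1)$. So $\delta'=0$, and either $j=1$, or $n=5$ and the coordinates of $v$ are equal in pairs. Since $w$ fixes the roots vanishing on $v$, the second case is impossible, and in the first $w$ is a $3$-cycle.

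For $B_n$ and $D_n$ we have $k=4$, and $v$ has $2j$ non-zero coordinates. Then $N\ge4jn-5j^2-j$ for $D_n$, and $B_n$ has $2j$ more such roots. Together with $n\ge2j$, this forces $j=1$, except in $D_4$. For $B_n$ we get $\delta'=0$, and $w$ is as stated. For $D_4$ we have $\dim U=2$ by Lemma \ref{top}, so $w^2=-1$, and $w$ is as stated. For $D_n$ with $n\ge5$, we have $v=(1,\pm i,0,\dots,0)$, $N=4n-6$ and $\delta'=1/2$. The invariant $z_1\cdots z_n$ has degree at least $1$. So Lemma \ref{appD} applies to $z_3,\dots,z_n$ and gives a contradiction.
\end{proof}

\begin{lemma}\label{appblock}
If $t+m\ge2$, then $\delta_a-\sigma_a\ge n_a-1$. In the case of equality, $V_a$ is a block or has type $\mathsf Z$.
\end{lemma}

\begin{proof}
We drop the index $a$. Let $\lambda$ be the highest degree of a linear form on this space. The invariant $q_a$ is not constant, so $\frac12\le\lambda\le1$. If $n=1$, then $2\lambda$ is an integer, and we have $\mathsf A_1$ or $\mathsf P_1$. Let $n\ge2$, and assume that $\delta-\sigma\le n-1$. We must show that equality holds and that we have one of the stated types.

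Let $U_s$ be the common kernel of the forms of degree $\le s$, and let $U$ be the common kernel of those of degree $<\lambda$. The element $w$ acts on $U$ by $e^{2\pi i\lambda}$. We have
\begin{equation}\label{int}
\delta-\sigma\ \ge\ \int_0^\lambda\chi(U_s)\,ds\ \ge\ \lambda\,\chi(\tilde U).
\end{equation}
The first inequality is strict if some form has negative degree, and the second is strict if $U\ne\tilde U$.

\emph{Case $\lambda=1$.} By (S1), $\chi(\tilde U)\ge n-1$. So \eqref{int} consists of equalities, $W=A_n$, and $\chi(U_s)=n-1$ for $0\le s<1$. If $n\ge3$, then by (S2) all these $U_s$ equal the line $(1,n)$, and we have $\mathsf P_n$. If $n=2$, the second eigenvalue of $w$ is real. So the second degree is $0$, $1/2$ or $1$, and we have $\mathsf P_2$, $\mathsf X$ or $\mathsf T$.

\emph{Case $\frac12<\lambda<1$.} The eigenvalue is not real, so $\dim\tilde U\ge2\dim U$. Also $\chi(\tilde U)<2n-2$. By (S2), $W=A_n$, and $\tilde U$ is the stratum $(1,1,n-1)$ or the whole space of $A_3$. The eigenvalue has order $3$ or $4$, so $\lambda\ge2/3$. For $n\ge3$ we get $\delta-\sigma>\frac23(2n-3)\ge n-1$, which is excluded. For $n=2$ we have $\lambda=2/3$ and $\delta=2$, and the second degree is at most $1/3$. So it equals $1/3$, and we have $\mathsf Z$.

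\emph{Case $\lambda=\frac12$.} The non-real eigenvalues of $w$ come in conjugate pairs. The two corresponding degrees are less than $1/2$ and have an integral sum, so this sum is $\le0$. Hence $\sigma\le\frac12\dim U$, and
\[\chi(U)+2\delta'\le2n-2,\]
where $\delta'$ is the sum of the degrees of the positive roots vanishing on $U$. If equality holds here, then $\sigma=\frac12\dim U$ and $\delta-\sigma=n-1$. By (S1), $W$ has type $A$, $B$ or $D$.

For $B_n$, equality holds, $\delta'=0$, and $U$ is an axis or the plane of $B_2$. The element $w$ fixes $U^\perp$, and we have $\mathsf B_n$ or $\mathsf L$.

For $D_n$ with $n\ge4$, we may take $U$ to be the first axis, and $\delta'\le1/2$. As $\deg(z_1\cdots z_n)\ge1$, this contradicts Lemma \ref{appD} for $z_2,\dots,z_n$.

For $A_n$, the non-zero coordinates of a generic $v\in U$ form $j$ pairs of opposite numbers. Up to sign they take at least $\dim U$ different values. So $N(U)\ge j^2+2j(n+1-2j)+2(\dim U-1)$, and
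\[\chi(U)-(2n-2)\ge(j-1)(2n-3j-1).\]
Since $n\ge2j-1$, we have $j=1$ or $(j,n)\in\{(2,3),(3,5)\}$. If $j=1$, then $\delta'=0$, $w$ is a transposition, and we have $\mathsf A_n$. If $(j,n)=(3,5)$, then $\delta'=0$ and $v=(1,1,1,-1,-1,-1)$. This is impossible, because $w$ fixes the roots vanishing on $v$.

If $(j,n)=(2,3)$, then $w$ is a double transposition or a $4$-cycle. Use the coordinates of $D_3=A_3$. In the first case $w=\operatorname{diag}(-1,-1,1)$. Every non-zero real form in $z_1,z_2$ has degree $1/2$, so $N(U)=6$. This forces $\dim U=2$, and we have $\mathsf L'$ or $\mathsf L''$. In the second case $U$ is the first axis, and $w$ rotates its complement by $\pi/2$. The roots $z_2\pm z_3$ have degree $1/4$, so $\delta'=1/2$ and equality holds. The degrees are $1/2$, $1/4$, $-1/4$, and we have $\mathsf D$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BOZ} D. Bakry, S. Orevkov, M. Zani, \emph{Orthogonal polynomials and diffusion operators}, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 985--1073.
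\bibitem{S1} L. Soukhanov, \emph{On the phenomena of constant curvature in the diffusion-orthogonal polynomials}, arXiv:1409.5332.
\bibitem{S2} L. Soukhanov, \emph{Diffusion-orthogonal polynomial systems of maximal weighted degree}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 511--518.
\bibitem{O2} S. Orevkov, \emph{Two-dimensional diffusion orthogonal polynomials ordered by a weighted degree}, arXiv:2205.04949.
\bibitem{O3} S. Orevkov, \emph{Diffusion orthogonal polynomials in 3-dimensional domains bounded by developable surfaces}, arXiv:2210.15100.
\bibitem{Dr} S. Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. 211 (2018), 245--296.
\bibitem{HP} A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019), 395--419.
\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.
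\bibitem{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.
\bibitem{BK} V. Balaji, J. Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 183--211.
\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\end{thebibliography}

\end{document}
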